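\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Int}{int}

\title{Lagrangian embeddings of tori into four-dimensional convex toric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which product Lagrangian tori can be moved into a given four-dimensional convex toric domain by a Hamiltonian diffeomorphism, and which area classes are carried by arbitrary Lagrangian tori in it. This computes the shape invariant of Sikorav and Eliashberg for all such domains, and in particular for all ellipsoids. It extends work of Hind--Opshtein and Hind--Zhang and answers a question of Hind--Kerman. The obstructions come from a version for Lagrangian tori of the repeated factor argument that Christianson and Nelson used for polydisks. The matching embeddings come from the open book of the trefoil.
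\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The shape of a convex toric domain}

This paper is concerned with the Lagrangian tori that fit inside a convex toric domain in $\C^2$. We show that there is a single threshold. A product torus whose smaller factor lies below the threshold always fits, however large its other factor is. At or above the threshold, nothing does better than inclusion.

We give $\C^2$ its standard symplectic form and write $r_i=\pi|z_i|^2$.

\begin{definition}
Let $\Omega\subset\R^2_{\geq0}$ be a compact convex set with nonempty interior which contains $[0,r_1]\times[0,r_2]$ whenever it contains $(r_1,r_2)$. The associated \emph{convex toric domain} is
\[X_\Omega=\{z\in\C^2 \mid (r_1,r_2)\in\Omega\}.\]
Let $a$, $b$ and $c$ be the maxima on $\Omega$ of $r_1$, $r_2$ and $r_1+r_2$, and set
\[\rho(\Omega)=\min\left\{\frac a2,\ \frac b2,\ \frac c3\right\}.\]
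\end{definition}

\begin{example}
Let $a\leq b$. The rectangle $[0,a]\times[0,b]$ gives the polydisk $P(a,b)$, for which $\rho=a/2$. The triangle with vertices $(0,0)$, $(a,0)$, $(0,b)$ gives the ellipsoid $E(a,b)$, for which $\rho=\min\{a/2,b/3\}$. The ball is $B(a)=E(a,a)$.
\end{example}

For $0<r\leq s$, let $L(r,s)$ be the product torus $\{r_1=r,\ r_2=s\}$. The first homology of any Lagrangian torus in $\C^2$ has a basis $e_1,e_2$ of classes of Maslov index $2$ whose areas $0<r\leq s$ satisfy $s=r$ or $s\geq2r$. The pair $(r,s)$ is unique \cite[Lemma 1.1]{HZ}, and we call it the \emph{area class} of the torus.

\begin{definition}
Let $X\subset\C^2$ be open. Its \emph{shape} $\Sh(X)$ is the set of area classes of Lagrangian tori in $X$. Its \emph{Hamiltonian shape} $\Sh_H(X)$ is the set of pairs $0<r\leq s$ such that some Hamiltonian diffeomorphism of $\C^2$ carries $L(r,s)$ into $X$.
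\end{definition}

These are the reduced forms, due to Hind and Zhang, of an invariant introduced by Sikorav \cite{Sik} and Eliashberg \cite{Eli}. Hind and Opshtein \cite{HO} computed them for balls and polydisks, and Hind and Zhang \cite{HZ} for the ellipsoids $E(a,b)$ with $b/a$ an integer. Hind and Kerman \cite{HK} computed $\Sh_H$ for a large class of toric domains which contain $P(a,a)$ and lie in the cylinder $\{r_1\leq a\}$; see also \cite{HZ2}. This class contains no ellipsoid, and they point out that the remaining ellipsoids are an open case. The diagonal $r=s$ is governed by the Lagrangian capacity of Cieliebak and Mohnke \cite{CM}, which is known for convex toric domains \cite{Per,FL}.

Our main result computes both invariants for every convex toric domain.

\begin{theorem}\label{thm:main}
Let $X_\Omega$ be a convex toric domain and let $0<r\leq s$. Then $(r,s)\in\Sh_H(\Int X_\Omega)$ if and only if
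\[r<\rho(\Omega),\qquad\text{or}\qquad (r,s)\in\Int\Omega,\qquad\text{or}\qquad(s,r)\in\Int\Omega.\]
The shape $\Sh(\Int X_\Omega)$ consists of those of these pairs for which $s=r$ or $s\geq2r$.
\end{theorem}

\begin{corollary}\label{cor:ell}
For all real $0<a\leq b$,
\[\Sh_H(\Int E(a,b))=\left\{0<r\leq s\ \middle|\ r<\min\Big\{\frac a2,\frac b3\Big\}\ \text{ or }\ \frac ra+\frac sb<1\right\}.\]
\end{corollary}

\begin{remark}
For $b>2a$, Hind and Kerman reduced the problem to the question of whether any torus in a certain triangle of pairs $(r,s)$ embeds. Corollary~\ref{cor:ell} says that none does.

They also observed that in all known examples the threshold is the size of the largest dilate of the quadrilateral with vertices $(0,0),(2,0),(1,2),(0,2)$ that fits in $\Omega$ or in its reflection. For $a<b<2a$ this size is $ab/(2a+b)$, which is less than $\min\{a/2,b/3\}$. So for these ellipsoids the embeddings in Corollary~\ref{cor:ell} are new, as well as the obstructions.
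\end{remark}

A symplectic embedding of a closed polydisk into $\C^2$ extends to a Hamiltonian diffeomorphism, so we also obtain sharp results for polydisks.

\begin{corollary}\label{cor:poly}
If $\rho(\Omega)\leq r\leq s$, then $P(r,s)$ symplectically embeds into $\Int X_\Omega$ if and only if $(r,s)$ or $(s,r)$ lies in $\Int\Omega$. In particular, for any real $\beta\geq1$ and $1\leq s\leq\max\{\beta,3-\beta\}$, the polydisk $P(1,s)$ embeds into $\Int E(a,\beta a)$ if and only if $\beta a>s+\beta$.
\end{corollary}

The last statement was known for integers $\beta$ \cite{Beyond,HZ} and, on smaller ranges of $s$, for certain half integers \cite{DNNWY}.

Our other result is Theorem~\ref{thm:factor}, a general statement about holomorphic curves with ends on Lagrangian tori, from which all of the obstructions are derived. We state it after fixing some terminology.

\subsection{Review of punctured curves}\label{sec:review}

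We follow \cite[\S2]{DGI}. Let $(M,\omega)$ be $\CP^2$ or a product of two spheres, and let $\ell\subset M$ be a line or one of the factors. A \emph{link} $\LL$ is a finite disjoint union of null-homologous Lagrangian tori in $M\setminus\ell$. We put $W=M\setminus\LL$.

Near each torus fix Weinstein coordinates $(q,p)\in T^2\times\R^2$, and let $\theta$ be the argument of $p$. Then $\omega=d(|p|\alpha)$, where $\alpha=\cos\theta\,dq_1+\sin\theta\,dq_2$ is a contact form on $T^3$. Its closed Reeb orbits are the closed straight lines of direction $\theta$ in the tori $T^2\times\{\theta\}$. They come in one circle of orbits for each nonzero class in $H_1(T^2)$.

\begin{definition}
An almost complex structure $J$ on $W$ is \emph{admissible} if it is tamed by $\omega$ and satisfies $J\partial_{p_i}=|p|^{-1}\partial_{q_i}$ in some neighborhood of $\LL$. A \emph{curve} is a nonconstant finite energy map from a sphere with finitely many punctures, possibly none, to $W$ which is holomorphic for some admissible $J$.
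\end{definition}

Thus all our curves have genus zero. At each puncture a curve $C$ has a negative end on a Reeb orbit, and $C$ compactifies to a surface with boundary on $\LL$. We use the following data.
\begin{itemize}
\item The class $[C]\in H_2(M,\LL)$, its area $\omega(C)>0$, and half of its Maslov index, $\nu(C)\in\Z$.
\item The \emph{end vectors} of $C$, which are the classes of its boundary circles in $H_1(\LL)$. The sum of their Euclidean norms is the \emph{length} of $C$.
\item The \emph{type} of $C$, which consists of $[C]$ and the unordered list of end vectors.
\end{itemize}
No class in $H_2(M)$ has Chern number $1$, so a curve with $\nu=1$ is simple and has at least one end.

\begin{definition}
A link $\LL$ is \emph{discrete} if the areas of the classes in $H_2(M,\LL)$ with $\nu=1$ form a discrete set. In this case $\eta(\LL)$ denotes the least area of a curve with $\nu=1$, where $J$ ranges over all admissible structures. A \emph{special plane} is an embedded curve with $\nu=1$ and area $\eta(\LL)$ which has a single end, with primitive end vector.
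\end{definition}

We will see in Section~\ref{sec:large} that curves with $\nu=1$ exist, so $0<\eta(\LL)<\infty$.

\subsection{A factorization criterion for Lagrangian tori}

\begin{theorem}\label{thm:factor}
Let $\LL$ be a discrete link and let $C$ be a curve.
\begin{enumerate}[label={\em(\roman*)}]
\item We have $\omega(C)\geq\eta(\LL)\,\nu(C)$.
\item If equality holds, then $[C]$ is a nonnegative real linear combination of the classes of finitely many special planes. These can be chosen holomorphic for the same $J$, pairwise disjoint, and asymptotic to distinct orbits.
\end{enumerate}
In particular, special planes exist.
\end{theorem}

The proof is modelled on the argument of Christianson and Nelson \cite{CN}. They apply the criterion of Hutchings \cite{Beyond} to an arbitrarily high power of one generator, and obtain a factorization that is governed by conditions on pairs of factors. Only finitely many different factors can occur, and the pairwise condition forces a factor that occurs twice to be a single primitive edge. Hence such edges account for all but a bounded part of the factorization.

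We factor a high multiple $k[C]$ in the same way, with special planes in the role of primitive edges. Hutchings' criterion does not apply to this situation, so we construct the factorization directly. To do so we move a point constraint until a curve breaks, a device that goes back to McDuff \cite{McD}.

\begin{remark}
The number $\eta$ is analogous to the invariant $\Psi$ of Shelukhin, Tonkonog and Vianna \cite{STV}. What matters for us is that a plane ends on only one torus. Theorem~\ref{thm:factor} therefore bounds the area of a curve running between several tori by invariants of the individual tori. We will apply it to a given torus together with one or two product tori outside $X_\Omega$. The idea of comparing with such product tori is taken from \cite{HK}.
\end{remark}

\noindent\textbf{Outline of paper.} Section~\ref{sec:index} recalls the index and intersection theory that we need and proves Theorem~\ref{thm:factor}. The embeddings are constructed in Section~\ref{sec:constr}. Section~\ref{sec:obstr} establishes the obstructions and completes the proof of Theorem~\ref{thm:main}.

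\section{Index and intersection calculations}\label{sec:index}

In this section $\LL$ is a discrete link and $\eta=\eta(\LL)$.

\subsection{Preliminary facts}

We use four standard facts. Two of them depend on the winding of negative ends, which we recall first. Put $s=\log|p|$, and consider the trivial cylinder over an orbit with $\theta=0$, parametrized by $t=q_1$. Its normal variations $(\theta,q_2)$ satisfy
\[\partial_tq_2=\partial_s\theta+\theta,\qquad\partial_t\theta=-\partial_sq_2.\]
The modes of winding number zero are $(0,1)$ and $(e^{-s},0)$. The modes which decay as $s\to-\infty$ all have winding number at least $1$.

\medskip\noindent\textbf{(F1) Generic transversality.} A curve with $n$ ends, which are free to move in their circles of orbits, has index $n-2+2\nu$ \cite[\S3]{DGI}. Every curve covers a simple one, and by Stokes' theorem no curve is contained in the cylindrical end. For generic admissible $J$, simple curves form manifolds of the expected dimension, and those which are not immersed occur in codimension two. The same holds for tangency to a fixed holomorphic sphere. Finitely many distinct simple curves can be made immersed by a $C^\infty$-small, compactly supported change of $J$. See \cite{Zeh} for the jet transversality.

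\medskip\noindent\textbf{(F2) Automatic transversality.} Let $C$ be an immersed simple curve with $n$ ends and $\nu\geq1$, equipped with $\nu-1$ distinct marked points. Then $C$ is regular, and the map to $(S^1)^n\times W^{\nu-1}$ which records the asymptotic orbits and the images of the marked points is a local diffeomorphism at $C$ \cite{Wen}. Indeed, the constrained problem has index zero. The normal bundle has relative Chern number $\nu+n-2$, so a nonzero decaying normal variation has at most $\nu-2$ zeros and cannot vanish at all of the marked points.

\medskip\noindent\textbf{(F3) Compactness.} A sequence of curves of a fixed type, for a convergent sequence of admissible structures with a common cylindrical end, has a subsequence converging to a building of genus zero \cite{BEHWZ}. Its top level lies in $W$, and the classes of the top components add up to the original class. The lower levels lie in copies of $\R\times T^3$.

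Let $B$ be a connected piece of the union of the lower levels. The vectors of its positive ends have the same sum as those of its negative ends. The total length of the former is at least that of the latter, with equality only if $B$ consists of branched covers of a single trivial cylinder.

\medskip\noindent\textbf{(F4) Intersections.} Truncate curves $C$ and $C'$, homotope their boundaries to the asymptotic orbits, and push the boundary of $C'$ slightly in the $\theta$ direction. Let $Q(C,C')$ be the resulting intersection number. This is the relative intersection pairing of \cite[\S3.3]{Notes} for the translation invariant trivialization. It is symmetric, and it is unchanged by deformations in which the ends move in their circles of orbits.

The asymptotic formula of \cite{Sie} and the winding bound above have the following consequences; see \cite[\S4.1]{Wen}. If $C$ and $C'$ are distinct simple $J$-curves, then $Q(C,C')$ is at least their number of intersections counted with multiplicity, and equality holds exactly when they have no asymptotic orbit in common. If $C$ is simple with $n$ ends, then
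\begin{equation}\label{eq:adj}
Q(C,C)=\nu(C)+n-2+2\,\mathrm{sing}(C)+w(C).
\end{equation}
Here $\mathrm{sing}(C)\geq0$ vanishes exactly when $C$ is embedded. The writhe $w(C)\geq0$ vanishes exactly when the ends are simply covered and lie on distinct orbits.

\subsection{Repeated factors}

The following lemma is our counterpart of the analysis of repeated factors in \cite{CN}.

\begin{lemma}\label{lem:repeat}
Let $C$ and $C'$ be curves of the same type with $\nu=1$ and area $\eta$. If $Q(C,C')=0$, then both are special planes.
\end{lemma}

\begin{proof}
Join corresponding ends of $C$ and $C'$ by annuli in the tori $T^2\times\{\theta\}$. This closes up $C-C'$ to a cycle in $W$ with self-intersection
\[Q(C,C)+Q(C',C')-2Q(C,C').\]
The cycle vanishes in $H_2(M,\LL)$. Since the tori are null-homologous, it vanishes in $H_2(M)$, so its self-intersection is zero. Hence $Q(C,C)+Q(C',C')=0$. By \eqref{eq:adj}, each summand has the form $(n-1)+2\,\mathrm{sing}+w$, in which all three terms are nonnegative. So they all vanish.
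\end{proof}

\subsection{Elimination of factors of large index}\label{sec:large}

\begin{lemma}\label{lem:split}
Let $J$ be generic and let $C$ be a simple $J$-curve with $\nu(C)\geq2$. Then $[C]$ is the sum of the classes of two or more $J$-curves.
\end{lemma}

\begin{proof}
By (F1) and (F2), we may deform $C$ so that it is immersed and its ends lie on distinct orbits. Mark $\nu(C)-1$ points with distinct images $z_1,z_2,\dots$. We will hold the asymptotic orbits and $z_2,z_3,\dots$ fixed, and move $z_1$.

For a generic choice of the fixed constraints, (F1) and Sard's theorem show that the simple nonimmersed curves of this type which satisfy them cover a countable union of surfaces in $W$. Move $z_1$ slightly off these surfaces. Choose a path $z_1(t)$, $t\in[0,\infty)$, starting at $z_1$, which avoids the surfaces and the other $z_i$. We require that it tend to $\LL$, and that its angle $\theta$ converge to a direction of irrational slope.

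By (F2), $C$ extends to a family of immersed simple curves through $z_1(t)$ on a maximal interval $[0,T)$. Take a limiting building as $t\to T$.

Suppose the building has a single level. Then $T<\infty$. The building is not a simple curve, for it would then be immersed and the family would continue past $T$. The marked points have distinct images, so ghost components alone cannot account for the degeneration. Thus the building is a multiple cover or has several nonconstant components, and we are done.

Otherwise, some connected piece $B$ of the lower levels is not a string of unbranched trivial cylinders. If $T<\infty$, this follows from stability. If $T=\infty$, it holds because the first marked point lies over no closed orbit.

We claim that $B$ has at least two positive ends. If it had only one, then (F3) and the triangle inequality would show that $B$ covers a trivial cylinder. Since the fixed orbits are distinct, $B$ would have just one negative end, and having genus zero it would be unbranched. This proves the claim. The whole building has genus zero, so the positive ends of $B$ are attached to different components of the top level.
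\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}(i)]
We may assume that $C$ is simple and that $\nu(C)\geq1$. By (F1) and (F2) we may also assume that $J$ is generic. The areas of $J$-curves have a positive lower bound. Hence, after finitely many applications of Lemma~\ref{lem:split}, we have
\begin{equation}\label{eq:decomp}
[C]=[C_1]+\dots+[C_N],
\end{equation}
where the $C_i$ are $J$-curves with $\nu(C_i)\leq1$. At least $\nu(C)$ of them have $\nu=1$, and each of those has area at least $\eta$.

Taking $C=\ell$ in this argument also shows that curves with $\nu=1$ exist.
\end{proof}

We define the \emph{complexity} of a finite collection of curves to be the pair (total length, total number of ends), and we order complexities lexicographically.

\begin{lemma}\label{lem:grow}
Let $J$ be generic and let $C$ be a simple $J$-curve with $\nu(C)=2$ and $\omega(C)=2\eta$. Then $[C]=[C']+[C'']$, where $C'$ and $C''$ are $J$-curves with $\nu=1$ and area $\eta$, and the pair $C',C''$ has greater complexity than $C$.
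\end{lemma}

\begin{proof}
By Theorem~\ref{thm:factor}(i), every term in a decomposition of $[C]$ into classes of curves has $\omega=\eta\nu$, and hence has $\nu\geq1$. So a nontrivial decomposition has exactly two terms, each with $\nu=1$ and area $\eta$.

Let $n$ be the number of ends of $C$, and run the proof of Lemma~\ref{lem:split}. A limit with a single level is either a pair of curves with $\nu=1$ having $n$ ends in total, or a double cover of one curve with $\nu=1$ and $n$ ends. By (F1), the pairs and the underlying curves form manifolds of dimension $n$. So for a generic choice of the $n$ fixed orbits, there are only countably many such limits. We choose the path $z_1(t)$ to avoid their images as well.

The limit then has a lower piece with at least two positive ends. Its top level consists of two curves $C'$ and $C''$. By (F3), their total length is at least the length of $C$. If the lengths are equal, then every lower piece covers a trivial cylinder and has exactly one negative end. In that case $C'$ and $C''$ together have more than $n$ ends.
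\end{proof}

\subsection{Proof of Theorem~\ref{thm:factor}(ii)}

\begin{proof}
Suppose $\omega(C)=\eta\nu(C)$. Then every term of \eqref{eq:decomp} has $\nu=1$ and area $\eta$. Let $J_0$ be the structure for which these terms are holomorphic.

\medskip\noindent\emph{Step 1. There are finitely many possible factors.}
Choose $\epsilon>0$ such that $J_0$ is cylindrical on $\{|p|<\epsilon\}$. Define a form $\omega^+$ on $W$ by replacing $\omega$ on this set with $d(g(|p|)\alpha)$, where $g'>0$, $g(0)=\epsilon/2$, and $g$ is the identity near $\epsilon$. Also choose closed forms $\sigma_i$ which vanish on this set and represent a basis of $H^2(M;\R)$. We take the $\sigma_i$ small enough that $\omega\pm\sigma_i$ tames $J_0$.

Let $\mathcal J$ be the set of admissible structures that are tamed by $\omega^+$ and by all of the forms $\omega\pm\sigma_i$. It contains $J_0$, and any of its elements remains in it after a sufficiently $C^0$-small change on a given compact set. If $C'$ is a curve of area $\eta$ for a structure in $\mathcal J$, then
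\[0<\int_{C'}\omega^+=\eta-\frac\epsilon2\,\mathrm{length}(C')\qquad\text{and}\qquad\Big|\int_{C'}\sigma_i\Big|<\eta.\]
So such curves have only finitely many types.

\medskip\noindent\emph{Step 2. The factors can be made disjoint.}
Fix $k\geq1$. By a \emph{factorization} we mean an expression $k[C]=[C_1]+\dots+[C_{k\nu(C)}]$, in which the $C_i$ have $\nu=1$ and area $\eta$ and are holomorphic for a common $J\in\mathcal J$. Factorizations exist by \eqref{eq:decomp}. By Step 1, there is one of maximal complexity.

Using (F1) and (F2), perturb $J$ and the factors so that the factors are immersed, all of their ends lie on distinct orbits, and their union has only transverse double points. We claim that they are now pairwise disjoint.

Suppose instead that $C_1$ meets $C_2$. Resolve one of their intersection points, changing $J$ by a $C^0$-small amount in a small ball. This produces a simple curve of genus zero with $\nu=2$, area $2\eta$, and the same ends as $C_1\cup C_2$. By (F2), this curve and the other factors persist when $J$ is perturbed to a generic element of $\mathcal J$. Lemma~\ref{lem:grow} now yields a factorization of greater complexity, which is a contradiction.

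\medskip\noindent\emph{Step 3. Almost all of the factors are repeated.}
By Step 2 and (F4), we have $Q(C_i,C_j)=0$ for $i\neq j$. By Lemma~\ref{lem:repeat}, every factor whose type occurs more than once is a special plane. By Step 1, the sum of the classes of the other factors is bounded independently of $k$.

Pass to a sequence $k\to\infty$ along which the set of repeated types is constant. Dividing by $k$, we see that $[C]$ lies in the closure of the cone generated by the corresponding classes. This cone is finitely generated, so it is closed.
\end{proof}

\section{Embeddings of tori below the threshold}\label{sec:constr}

In this section we prove the existence half of Theorem~\ref{thm:main}. We first treat the ellipsoid $E(2,3)$, and then embed that ellipsoid into every convex toric domain with $\rho>1$.

\subsection{Tori from the trefoil}

The construction is related to Mohnke's tori over Legendrian knots \cite{Moh} and to Biran's Lagrangian circle bundles \cite{Bir}. The feature we exploit is that a nonseparating curve in a surface can be given an arbitrary action, no matter how small the area of the surface is.

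\begin{proposition}\label{prop:trefoil}
If $0<r<1$ and $s\geq r$, then $(r,s)\in\Sh_H(\Int E(2,3))$.
\end{proposition}

\begin{proof}
The case $s=r$ holds by inclusion, so assume $s>r$.

\medskip\noindent\emph{Step 1. A family of tori.}
Let $\lambda$ be the radial Liouville form on $\C^2$. The Reeb flow on $Y=\partial E(2,3)$ is
\[\varphi_t(z)=(e^{2\pi it/2}z_1,e^{2\pi it/3}z_2).\]
The polynomial $f=z_1^2+z_2^3$ satisfies $f\circ\varphi_t=e^{2\pi it}f$. So the page $\Sigma=Y\cap f^{-1}(\R_{>0})$ is transverse to the flow and has return time $1$. Weighted rescaling identifies $\Sigma$ with the once punctured elliptic curve $\{f=1\}$.

The form $\lambda|_\Sigma$ is a Liouville form, and it is positive on circles close to the binding. Cutting along such a circle gives a Liouville domain $\Sigma_0\subset\Sigma$ of genus one. Let $\psi_u$, $u\leq0$, be its Liouville flow. Fix $0<\epsilon<1-r$, and define an embedding
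\[\Phi:(\epsilon,1)\times(0,1)\times\Sigma_0\to\Int E(2,3),\qquad\Phi(h,t,z)=\sqrt h\,\varphi_t\big(\psi_{\log(\epsilon/h)}(z)\big).\]
Since a Liouville form vanishes on its Liouville vector field, we have
\[\Phi^*\lambda=h\,dt+\epsilon\lambda|_{\Sigma_0}.\]

Choose two simple closed curves $\gamma,\gamma'$ in the interior of $\Sigma_0$ which meet once transversely, and a compactly supported closed $1$-form dual to $\gamma'$. The symplectic flow of this form is complete, and it changes the action of $\gamma$ at a constant nonzero rate. We obtain a smooth family of embedded curves $\gamma_\tau$, $\tau\in\R$, with $\epsilon\int_{\gamma_\tau}\lambda=\tau$.

Identify the rectangle $(\epsilon,1)\times(0,1)$ symplectically with a round disk, and let $\Gamma_{r'}$ be the concentric circle enclosing area $r'$. Then
\[T(r',\tau)=\Phi(\Gamma_{r'}\times\gamma_\tau)\]
is a Lagrangian torus in $\Int E(2,3)$ with periods $r'$ and $\tau$. We will show that $T(r,\tau)$ is Hamiltonian isotopic in $\C^2$ to $L(r,r+\tau)$ for every $\tau>0$.

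\medskip\noindent\emph{Step 2. The Maslov index of $\gamma_\tau$ is zero.}
Over a point at which $\Gamma_{r'}$ is tangent to $\partial_t$, the tangent planes of the torus are spanned by the Reeb direction $R$ and the tangent to the curve. So the Maslov index is twice the winding number of $dz_1\wedge dz_2(R,\dot\gamma_\tau)$. On $\{f=1\}$ we compute
\[\iota_R(dz_1\wedge dz_2)=2\pi i\Big(\frac{z_1\,dz_2}2-\frac{z_2\,dz_1}3\Big)=\pi i\,\frac{dz_2}{z_1}.\]
This extends to a nowhere vanishing holomorphic form on the closed elliptic curve. An essential simple closed curve in a flat torus has rotation number zero, so the winding number vanishes.

\medskip\noindent\emph{Step 3. Comparison with a product torus.}
The tori $\kappa^{-1/2}\,T(\kappa r,\kappa\tau)$, for $0<\kappa\leq1$, have constant periods, so they are all Hamiltonian isotopic. We may therefore assume that $r$ and $\tau$ are as small as we like.

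The map $\Phi$ gives a symplectic identification of a neighborhood of the circle $\Phi(\text{center}\times\gamma_0)$ with a neighborhood of $S^1\times\{0\}$ in $T^*S^1\times\C$. This core circle has action zero and Maslov index zero. For small $r$ and $\tau$, our torus is Hamiltonian isotopic to the model $S^1\times\{\tau\}\times\{\pi|\zeta|^2=r\}$.

Any two such identifications agree near the core after a Hamiltonian isotopy of $\C^2$. To see this, join the cores by an isotopy of embedded circles, and correct its action to zero by means of a loop pulled far away. The symplectic normal framing is determined up to homotopy by the Maslov index. The isotropic neighborhood theorem then gives a path of germs of symplectic embeddings, which is Hamiltonian because the action is constant.

We may thus replace our identification by the equivariant normal form around a free orbit, in the zero level, of the circle action generated by $r_2-r_1$. Such an orbit has action zero and Maslov index zero. The model becomes the preimage of a circle enclosing area $r$ in the reduced space at level $\tau$, which is a standard plane. The torus $L(r,r+\tau)$ is the preimage of another circle enclosing the same area, so the two are Hamiltonian isotopic.
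\end{proof}

\subsection{From one ellipsoid to all convex toric domains}

\begin{proposition}\label{prop:exist}
If $r<\rho(\Omega)$ and $s\geq r$, then $(r,s)\in\Sh_H(\Int X_\Omega)$.
\end{proposition}

\begin{proof}
Rescale so that $r<1<\rho(\Omega)$. Then, for some rational $t\in(0,3)$, the set $\Omega$ contains the convex quadrilateral $K$ with vertices $(0,0)$, $(2,0)$, $(t,3-t)$, $(0,2)$. By Proposition~\ref{prop:trefoil} and extension after restriction, it suffices to embed $\Int E(2,3)$ symplectically into $\Int X_K$.

We use two results of Cristofaro-Gardiner \cite{CG}, whose notion of convex toric domain includes $X_K$. By \cite[Theorem 1.2]{CG}, the embedding exists if the ECH capacities satisfy $c_k(E(2,3))\leq c_k(X_K)$ for all $k$. The complement of $K$ in the moment triangle of $B(3)$ consists of two corner triangles, which correspond to $E(1,t)$ and $E(1,3-t)$. So \cite[Theorem A.1]{CG} gives
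\[c_k(X_K)=\inf_{l\geq0}\Big\{c_{k+l}(B(3))-c_l\big(E(1,t)\sqcup E(1,3-t)\big)\Big\}.\]
By monotonicity and the disjoint union property of ECH capacities, it is now enough to embed $E(2,3)\sqcup E(1,t)\sqcup E(1,3-t)$ into $B(3)$ after shrinking it by an arbitrarily small amount.

In this sense $E(u,w)\sqcup E(u',w)$ always embeds into $E(u+u',w)$, by Traynor's construction \cite{Tra}. Indeed, the moment triangle of the target is the union of the triangle of $E(u,w)$ and a sheared copy of the triangle of $E(u',w)$, and the image of the open unit square under the dual shear still injects into $\R^2/\Z^2$. We apply this first to embed $E(1,t)\sqcup E(1,3-t)$ into $E(1,3)$, and then to embed $E(2,3)\sqcup E(1,3)$ into $B(3)$.
\end{proof}

\section{Obstructions to embeddings of tori above the threshold}\label{sec:obstr}

After rescaling, we are given a torus $L\subset X_\Omega$ with smaller area $1$, where $\rho(\Omega)<1$. We place $X_\Omega$ in a closed toric manifold $M$, in the complement of a toric divisor $\ell$. Writing $\eta=\eta(L)$, we define the \emph{excess} of a relative homology class by
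\[\E=\omega-\eta\nu.\]
The argument has three steps.
\begin{enumerate}
\item The special planes of $L$ sweep out a solid torus, which cuts $\ell$ along circles. This is explained in Section~\ref{sec:tubes}.
\item A piece of $\ell$ bounded by such circles can be completed to a curve, so Theorem~\ref{thm:factor} bounds its excess from below. The same is true if we also cut along the solid tori of suitable product tori. This is done in Sections~\ref{sec:spin} and \ref{sec:corner}.
\item If $\Omega$ is too small, then there is room for product tori which leave a piece of negative excess. We carry this out in Sections~\ref{sec:two} and \ref{sec:cases}.
\end{enumerate}

\subsection{Solid tori of special planes}\label{sec:tubes}

\begin{definition}
A \emph{tube} for a torus $L$ is an embedded copy $V$ of $S^1\times\C$ in $M\setminus L$ with the following properties. Its leaves $\{\phi\}\times\C$ are planes with a primitive end vector $v$, all holomorphic for the same admissible $J$. Near $L$, they are the trivial cylinders over the Reeb orbits with end vector $v$.
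\end{definition}

The closure $\overline V$ is a solid torus with boundary $L$. Such solid tori were constructed by Dimitroglou Rizell, Goodman and Ivrii \cite[\S5]{DGI}, and the next lemma follows their argument.

\begin{lemma}\label{lem:tube}
Let $P$ be a special plane for a discrete link. For every admissible $J$, the plane $P$ deforms to a circle of pairwise disjoint special $J$-planes, one for each orbit with the end vector of $P$. After a modification in an arbitrarily small neighborhood of the link, these planes form a tube. If $P'$ is a special plane with a different end vector and $Q(P,P')=0$, then the two tubes are disjoint.
\end{lemma}

\begin{proof}
By \eqref{eq:adj}, we have $Q(P,P)=0$. So all deformations of $P$ are embedded, and (F2) applies to them. By Theorem~\ref{thm:factor}(i), the class $[P]$ is not a sum of two or more classes of curves. As in the proof of Lemma~\ref{lem:split}, it follows that these planes cannot degenerate. They therefore persist along any path of admissible structures, and for each $J$ their moduli space covers the circle of orbits.

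By (F4), distinct planes in this moduli space are disjoint and have distinct orbits, and they miss the deformations of $P'$. The normal variation along the family has winding number zero at the end, and the normal bundle has relative Chern number zero. So this variation has no zeros, and the planes foliate an embedded hypersurface.

Finally, the planes converge exponentially to their trivial cylinders. Cutting off the difference far down the end changes the tangent planes by an arbitrarily small amount in the cylindrical metric. The resulting leaves are holomorphic for a new admissible structure; see \cite[\S5]{DGI}.
\end{proof}

\begin{lemma}\label{lem:eta}
\begin{enumerate}[label={\em(\roman*)}]
\item A discrete link with components $L_i$ satisfies $\eta(\LL)\geq\min_i\eta(L_i)$.
\item If a toric fiber $L_0\subset M$ is discrete, then $\eta(L_0)$ is at least the least affine distance from its moment image to an edge of the moment polygon.
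\end{enumerate}
\end{lemma}

\begin{proof}
A special plane for $\LL$ ends on one component $L_i$ and avoids a neighborhood of the others. It is thus a curve for $L_i$ alone, which proves (i).

For (ii), use Lemma~\ref{lem:tube} to find a special plane $P$ for a structure making the toric divisors $D_i$ holomorphic. Let $d_i$ be the affine distances. Then $P\cdot D_i\geq0$, $\sum P\cdot D_i=\nu(P)=1$, and $\omega(P)=\sum d_i\,P\cdot D_i$.
\end{proof}

\subsection{Completing a piece of a sphere to a curve}\label{sec:spin}

\begin{lemma}\label{lem:spin}
Let $V_1,\dots,V_N$ be tubes for the components of a link, with disjoint closures. Suppose that their leaves and $\ell$ are holomorphic for the same admissible $J$, and that $\ell$ is transverse to all of the leaves. Let $S\subset\ell$ be a compact connected subsurface whose boundary consists of components of the sets $\ell\cap V_i$, at most one for each $i$.

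Then there is a curve $C$, possibly for a different admissible structure, which is homologous to $S$ in $H_2(M,\bigcup\overline V_i)$. If $S$ is a disk, we can arrange that $\nu(C)\geq2$ and that $C$ has one end, whose vector is primitive and not parallel to the end vector of the leaves.
\end{lemma}

The interior of $S$ is allowed to cross the tubes.

\begin{proof}
We modify $S$ near each tube $V$ that contains a boundary circle $\gamma$ of $S$, by spinning $\gamma$ rapidly outward along the leaves.

\medskip\noindent\emph{Coordinates.}
Choose coordinates $w=y+i\phi\in\C/2\pi i\Z$ and $\zeta\in\C$ on a neighborhood of $V$, such that $V=\{y=0\}$, the function $\phi$ labels the leaves, and $\zeta$ is an oriented coordinate on each leaf. We impose two further conditions.
\begin{itemize}
\item For large $|\zeta|$, the pair $(\arg\zeta,\phi)$ is a linear coordinate system on $T^2$, the modulus $|\zeta|$ is a function of $|p|$, and $y=\pm\theta$ up to a constant.
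\item Along $\gamma$, the form $dw$ and the restriction of $d\zeta$ to the leaves are complex linear.
\end{itemize}
Replacing $w$ by $-w$ if necessary, we may assume that near $\gamma$ the surface $S$ is a graph
\[\zeta=f(w),\qquad w\in\C/2\pi im\Z,\qquad0\leq y\leq\epsilon.\]
Here $m\geq1$ is the number of times that $\gamma$ winds around $V$. The form $d(\zeta-f)$ is complex linear along $\gamma$, because it is complex linear on the leaves and vanishes on $T\ell$.

\medskip\noindent\emph{The new surface.}
Fix $R$ much larger than $m(1+\sup|f|)$, and such that the first condition above holds for $|\zeta|\geq R/2$. Let $n$ be a large integer coprime to $m$. Put $g=e^{-nw/m}$ and $\tau=|g|$. Let $\beta(y)$ be a cutoff function equal to $1$ for $y\leq\epsilon/2$ and to $0$ near $\epsilon$. We replace the graph of $f$ by
\[\zeta=f(w)+\beta(y)g(w),\qquad-\tfrac mn\log R\leq y\leq\epsilon,\]
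and we continue this surface over $\tau\geq R$ by
\[y=y_n(\tau),\qquad\zeta=\chi(\tau)f(y+i\phi)+\tau e^{-in\phi/m}.\]
Here $\chi=1$ near $R$, $\chi=0$ for $\tau\geq2R$, and $|\chi'|\leq2/R$. The function $y_n$ equals $-\frac mn\log\tau$ near $R$. For $\tau\geq2R$ it is the constant for which the line $\arg\zeta=-n\phi/m$ is a Reeb orbit. The direction of this line differs from that of the ends of the leaves by $O(1/n)$, so we can take $\|y_n\|_{C^1}=O(1/n)$. The new surface ends in a trivial cylinder.

\medskip\noindent\emph{The surface is symplectic.}
Fix a small $\epsilon'>0$. The part with $\tau\leq\epsilon'$ lies close to $\gamma$. Up to an exponentially small error, its tangent plane is the kernel of
\[d(\zeta-f)+\tfrac nm\beta g\,dw.\]
The forms $d(\zeta-f)$ and $dw$ are independent and nearly complex linear there. So this kernel is nearly complex, uniformly in $n$, when $\epsilon$ and $\epsilon'$ are small. On the part with $\epsilon'\leq\tau\leq2R$, the oriented tangent planes converge to those of the leaves as $n\to\infty$.

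\medskip\noindent\emph{Its double points are positive.}
Other parts of $S$ meet the new cylinder only where $\tau$ is bounded away from $0$ and $\infty$. For large $n$ these intersections are transverse and positive, because the intersections of $\ell$ with the leaves are.

It remains to consider self-intersections of the cylinder. Put $\xi=e^{-2\pi in/m}$, which is a primitive $m$th root of unity. For $0<k<m$ we have $|\tau-\tau'\xi^k|\geq\max\{\tau,\tau'\}/m$. Together with the choice of $R$ and $\chi$, this shows that no point with $\tau\geq R$ is a double point. The other double points are the solutions of
\[\beta(y)(1-\xi^k)g(w)=f(w+2\pi ik)-f(w),\qquad0<k<m.\]
The right side is bounded away from zero, so $\tau$ is too, and $\beta=1$ for large $n$. The difference of the two sides has differential $-\frac nm(1-\xi^k)g\,dw+O(1)$, which preserves orientation. So these intersections are also transverse and positive.

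\medskip
After a small perturbation, we have an immersed symplectic surface $C$ of genus zero, with only positive transverse double points, which is a union of trivial cylinders near the link. Any such surface is holomorphic for an admissible structure. The modification took place in neighborhoods that retract to the $\overline V_i$, so $C$ is homologous to $S$.

Up to sign, the new end vector is $(-n,m)$ in the coordinates $(\arg\zeta,\phi)$. Increasing $n$ by one adds the class of a leaf, which has $\nu=1$ by \eqref{eq:adj}. This gives the last assertion.
\end{proof}

Let $V$ be a tube of special planes for $L$, and let $P$ be a leaf. The exact sequence of the triple gives $H_2(M,\overline V)=H_2(M,L)/\Z[P]$. Since $\E(P)=0$, the excess is well defined for surfaces with boundary on $V$. The same applies to several tubes whose leaves all have area $\eta$. Excess is additive when a surface is cut along circles lying in the tubes.

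\subsection{Comparison with product tori}\label{sec:corner}

Let $L\subset M\setminus\ell$ be a discrete torus and let $\eta=\eta(L)$. Consider a vertex of the moment polygon which lies on the edge corresponding to $\ell$. Let $u_0$ be the affine distance to that edge, and $u_1$ the affine distance to the other edge through the vertex.

\begin{definition}
The \emph{corner of size $\sigma>0$} at this vertex is the polydisk
\[\Pi=\{u_0\leq\eta,\ u_1\leq\eta+\sigma\}.\]
It is \emph{free} if it is disjoint from $L$ and the toric fiber $L_\Pi=\{u_0=\eta,\ u_1=\eta+\sigma\}$ has affine distance at least $\eta$ from every edge.
\end{definition}

\begin{proposition}\label{prop:corner}
Let $P$ be a special plane for $L$ with $P\cdot\ell>0$. Suppose we are given one or two disjoint free corners, whose tori $L_\Pi$ form a discrete link together with $L$. Then $P$ deforms to a tube $V$ which avoids the corners and whose leaves are transverse to the holomorphic sphere $\ell$. Moreover, if $S\subset\ell$ is a disk bounded by a component of $\ell\cap V$, then $\E(S)$ is at least the sum of the sizes of the corners that $S$ meets.
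\end{proposition}

\begin{proof}
Enlarge each corner $\Pi$ slightly to a smooth, strictly convex toric domain $U$, keeping these domains disjoint from $L$ and from each other. Both sides of $\Pi$ are at least $\eta$, so every closed Reeb orbit on $\partial U$ has period greater than $\eta$. Stretch the neck along each $\partial U$, keeping $\ell$ holomorphic. This is possible because $\ell$ meets the neck in a cylinder over a Reeb orbit.

For a sufficiently long neck, the planes provided by Lemma~\ref{lem:tube} avoid $\Pi$. Otherwise a limiting building would have a nonconstant component in the completion of $U$. That component would have a positive end, and the total area would exceed $\eta$. By (F1), we may also assume that the planes are transverse to $\ell$. This gives $V$.

Now change $J$ near each $\Pi$, away from $V$, to a torus invariant structure which sends each $\partial_{u_i}$ to a positive multiple of the corresponding angular vector field and is cylindrical near $L_\Pi$. Then
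\[V_\Pi=\{u_0<\eta,\ u_1=\eta+\sigma\}\]
is a tube for $L_\Pi$ whose leaves have area $\eta$. It meets $\ell$ in the boundary of the disk $\ell\cap\Pi$. Relative to $\overline V_\Pi$, this disk is homologous to a disk on $L_\Pi$ with $\nu=1$ and area $\eta+\sigma$. Hence $\E(\ell\cap\Pi)=\sigma$.

Let $\LL$ be the union of $L$ and the tori $L_\Pi$. By Lemma~\ref{lem:eta}, we have $\eta(\LL)\geq\eta$. So by Theorem~\ref{thm:factor}(i), every curve for $\LL$ has nonnegative excess. Remove from $S$ those disks $\ell\cap\Pi$ which it contains, and apply Lemma~\ref{lem:spin} to the rest. We conclude that the rest has nonnegative excess, which is the desired inequality.
\end{proof}

\subsection{Special planes in two compactifications}\label{sec:two}

For this subsection and the next, let $L\subset X_\Omega$ be a Lagrangian torus with a basis $e_1,e_2$ of Maslov index $2$ classes of areas $1$ and $x=1+\delta$, where $\delta>0$. We assume that
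\begin{equation}\label{eq:hyp}
x\geq2,\quad\text{or}\quad L\text{ is Hamiltonian isotopic to }L(1,x).
\end{equation}

\begin{lemma}\label{lem:affine}
Every curve in $\C^2\setminus L$ with bounded image and $\nu=1$ has area at least $1$.
\end{lemma}

\begin{proof}
The area is positive and lies in $1+\delta\Z$. This settles the case $x\geq2$. In the other case, compactify a ball $B(R)$ containing the curve and the support of the isotopy to $\CP$, where $R\in3+\delta\Z$ is large. There $L$ is the image of the toric fiber $L(1,x)$ under a symplectomorphism, and Lemma~\ref{lem:eta}(ii) applies.
\end{proof}

We use two compactifications.
\begin{itemize}
\item If $c<3$, let $M_1$ be the projective plane compactifying $B(3)$, and let $\ell$ be the line at infinity.
\item If $a<2$, let $M_2$ be the product of spheres compactifying $P(2,b')$, where $b'\in2+\delta\Z$ and $b'>b+x+2$. Let $\ell=\{r_1=2\}$ and $F=\{r_2=b'\}$ be the spheres at infinity.
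\end{itemize}
Let $A$ be a relative class with $\partial A=ie_1+je_2$ and $A\cdot\ell=d$. In $M_2$, put $d'=A\cdot F$. Then
\begin{equation}\label{eq:classes}
\begin{aligned}
\nu(A)&=3d+i+j,&\quad\omega(A)&=\nu(A)+j\delta&&\text{in }M_1,\\
\nu(A)&=2d+2d'+i+j,&\quad\omega(A)&=\nu(A)+j\delta+(b'-2)d'&&\text{in }M_2.
\end{aligned}
\end{equation}
In both cases $\omega-\nu$ takes values in $\delta\Z$, so $L$ is discrete. The spheres $\ell\subset M_1$ and $F\subset M_2$ have $\omega=\nu$, so Theorem~\ref{thm:factor}(i) gives $\eta\leq1$. Thus in each compactification there is an integer $k\geq0$ with
\[\eta=1-k\delta>0,\]
and the excess takes values in $\delta\Z$.

\begin{lemma}\label{lem:planes}
In both compactifications, every special plane has $j=-k$, and some special plane has $d>0$. In $M_2$, every special plane has $d'=0$. In $M_1$, we have $k\geq1$ and $c\geq2+k\delta$.
\end{lemma}

\begin{proof}
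By Lemma~\ref{lem:tube}, we may examine a special plane using any admissible $J$. In $M_2$, take $J$ to be the product structure on $\{r_2\geq b+1\}$. Then $d'\geq0$, and the plane has area at least $(b'-b-1)d'$. Since $\eta\leq1$, we get $d'=0$. In both cases \eqref{eq:classes} now gives $j=-k$.

Suppose $k=0$ in $M_1$. Then a special plane has end vector $(1-3d)e_1$, which is primitive only if $d=0$. But by Theorem~\ref{thm:factor}(ii), the class $[\ell]$ is a combination of special planes, and $\ell\cdot\ell=1$. This contradiction shows that $k\geq1$ in $M_1$.

If $k=0$ in $M_2$, then $[F]$ is a nonnegative combination of special planes, so one of them has $d>0$. If $k\geq1$ in either case, take $J$ to make the divisors at infinity holomorphic. Since $\eta<1$, Lemma~\ref{lem:affine} shows that every special plane has $d>0$.

Finally, in $M_1$ take $J$ to be standard on the disk bundle $\{r_1+r_2\geq c'\}$ over $\ell$, where $c<c'<3$. By Stokes' theorem, a special plane has area at least $(3-c')d$ in this bundle. Letting $c'\to c$ gives $1-k\delta\geq3-c$.
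\end{proof}

\begin{lemma}\label{lem:strict}
Suppose that $M=M_2$, or that $M=M_1$ and $k=1$. Let $V$ be a tube of special planes whose leaves are transverse to the holomorphic sphere $\ell$. Then every disk $S\subset\ell$ bounded by a component of $\ell\cap V$ has $\E(S)\geq\delta$.
\end{lemma}

\begin{proof}
Let $C$ be the curve given by the last sentence of Lemma~\ref{lem:spin}. By Theorem~\ref{thm:factor}(i), $\E(S)=\E(C)$ is a nonnegative multiple of $\delta$. Suppose it is zero. Then by Theorem~\ref{thm:factor}(ii), the class $[C]$ is a nonnegative combination of special planes with pairwise $Q=0$.

If $k=0$, every special plane has end vector $\pm e_1$. So the end vector of $C$ is parallel to that of the leaves, which is a contradiction. Assume from now on that $k\geq1$.

If the planes in the combination all had the same class $[P]$, we would have $[C]=\nu(C)[P]$. This is impossible, since $\nu(C)\geq2$ and the end vector of $C$ is primitive. So two of the planes have different classes. By \eqref{eq:classes} and Lemma~\ref{lem:planes}, their values of $d$ differ by some $e\geq1$, and their end vectors differ. By Lemma~\ref{lem:tube} their tubes are disjoint. After rounding the corner along $L$, the union of the two solid tori is a smoothly embedded lens space $Y$.

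In $M_2$, the two end vectors have determinant $\pm2ke$, so $H_1(Y)$ is cyclic of order $2ke\geq2$. Choosing $J$ to make $F$ holomorphic, we have $Y\subset M_2\setminus F\cong S^2\times\R^2$, and this manifold embeds in $S^4$. But by Hantzsche's theorem \cite{Han}, the torsion in the first homology of a closed hypersurface of $S^4$ has the form $G\oplus G$. This is a contradiction.

In $M_1$, the end vectors have the form $(2-3d)e_1-e_2$, so $Y$ is the lens space of type $(3e,1)$, up to orientation. It separates $\CP$, and since $b_2(\CP)=1$, one side is a rational homology ball. For $n\geq2$, the lens space of type $(n,1)$ bounds a smooth rational homology ball only when $n=4$ \cite{Lis}. This is again a contradiction.
\end{proof}

\subsection{Tori in a cylinder and tori in a ball}\label{sec:cases}

Let
\[I=\Omega\cap\{r_1+r_2=1+x\}.\]
This is a closed interval, possibly empty, on the line through $(1,x)$ and $(x,1)$.

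\begin{proposition}\label{prop:cyl}
If $a<2$, then $I$ contains the point $(1+k\delta,\ x-k\delta)$ for some integer $k\geq0$ with $k\delta<1$.
\end{proposition}

\begin{proof}
We work in $M_2$, where the point in question is $(2-\eta,\eta+\delta)$. Suppose it is not in $\Omega$. Then for small positive $\epsilon\in\delta\Q$, the corner
\[\Pi=\{r_1\geq2-\eta,\ r_2\geq\eta+\delta-\epsilon\}\]
is disjoint from $X_\Omega$. It is free, and $L\cup L_\Pi$ is discrete. Since $\E(\ell)=b'-2\eta$, its size is $\E(\ell)-\delta+\epsilon$.

Let $V$ be the tube from Proposition~\ref{prop:corner}. A component of $\ell\cap V$ divides $\ell$ into two disks. The one which meets $\Pi$ has excess at least $\E(\ell)-\delta+\epsilon$. So the other has excess less than $\delta$, contrary to Lemma~\ref{lem:strict}.
\end{proof}

\begin{proposition}\label{prop:ball}
If $c<3$, then either $c\geq2+2\delta$, or $I$ contains $(1,x)$ or $(x,1)$.
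\end{proposition}

\begin{proof}
We work in $M_1$. By Lemma~\ref{lem:planes} we may assume that $k=1$. Then $\eta=2-x$ and $\E(\ell)=3\delta$. By Lemma~\ref{lem:strict}, any component of $\ell\cap V$ divides $\ell$ into a disk of excess $\delta$ and a disk of excess $2\delta$.

The corner of size $\sigma$ at the vertex $(0,3)$ is
\[\{r_1+r_2\geq1+x,\ r_1\leq1-\delta+\sigma\}.\]
For $\sigma<3\delta$, it is free provided that $r_1>1-\delta+\sigma$ on $I$. Indeed, a point of $\Omega$ in the moment image of the corner could be moved vertically down to a point of $I$. The symmetric statement holds at the vertex $(3,0)$.

Suppose that $I$ contains neither $(1,x)$ nor $(x,1)$, and let $\epsilon\in\delta\Q$ be small and positive. There are two cases.
\begin{enumerate}
\item The interval $I$ lies in $\{r_1>x\}$ or in $\{r_2>x\}$. Then there is a free corner of size $2\delta+\epsilon$. By Proposition~\ref{prop:corner}, it can meet neither of the two disks.
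\item The interval $I$ lies in $\{r_1>1,\ r_2>1\}$. Then there are two disjoint free corners of size $\delta+\epsilon$. By Proposition~\ref{prop:corner}, the disk of excess $\delta$ meets neither of them, and the disk of excess $2\delta$ meets at most one.
\end{enumerate}
Every corner meets $\ell$, so both cases are impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The listed pairs belong to $\Sh_H(\Int X_\Omega)$ by Proposition~\ref{prop:exist} and by inclusion, since $L(r,s)$ and $L(s,r)$ are related by a unitary map. Those with $s=r$ or $s\geq2r$ then also belong to $\Sh(\Int X_\Omega)$.

Conversely, let $L\subset\Int X_\Omega$ realize a pair $(r,s)$ in one of the two shapes, with $r\geq\rho(\Omega)$. Rescale so that $(r,s)=(1,x)$. Since $L$ is compact, we may shrink $\Omega$ slightly so that $\rho(\Omega)<1$ and $L$ still lies in $\Int X_\Omega$. It suffices to show that this smaller $\Omega$ contains $(1,x)$ or $(x,1)$.

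If $x=1$, then $L$ is monotone, and the least positive area of a disk with boundary on $L$ is $1$. The supremum of this quantity over Lagrangian tori in $X_\Omega$ is the Lagrangian capacity, which equals $\max\{t\mid(t,t)\in\Omega\}$ by \cite{Per} and \cite[Corollary 12]{FL}. So $(1,1)\in\Omega$.

Now let $x=1+\delta>1$, so that \eqref{eq:hyp} holds. Suppose that $\Omega$ contains neither $(1,x)$ nor $(x,1)$.

If $a<2$, then the integer in Proposition~\ref{prop:cyl} is at least $2$. Hence
\begin{equation}\label{eq:right}
a<2\quad\Longrightarrow\quad x<2\ \text{ and }\ \emptyset\neq I\subset\{r_1>x\}.
\end{equation}
By symmetry, if $b<2$ then $\emptyset\neq I\subset\{r_1<1\}$. These cannot both hold. After exchanging the coordinates if necessary, we may assume that $b\geq2$, so that $(0,2)\in\Omega$.

We claim that $c<3$. If $a\geq2$, this follows from $\rho(\Omega)<1$. If $a<2$, suppose that $(u,v)\in\Omega$ has $u+v\geq3$. Then $v>1$, so $u<x$ because $(x,1)\notin\Omega$. Moving this point vertically down gives a point of $I$ with $r_1<x$, contrary to \eqref{eq:right}. This proves the claim.

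By Proposition~\ref{prop:ball}, there is a point $(u,v)\in\Omega$ with
\[2+2\delta\leq u+v<3.\]
If $a<2$, then $u<2$, and \eqref{eq:right} gives $u>1$. If $a\geq2$, then also $(2,0)\in\Omega$, and by symmetry we may assume that $u\leq v$, so that again $u<2$.

If $u\geq1$, join $(u,v)$ to $(0,2)$. If $u<1$, join it to $(2,0)$. In either case we obtain a segment in $\Omega$ which crosses the line $r_1=1$ at least halfway along toward $(u,v)$. At the crossing point,
\[r_1+r_2\geq2+\tfrac12(u+v-2)\geq2+\delta=1+x.\]
It follows that $(1,x)\in\Omega$, a contradiction.
\end{proof}

\appendix

\section{Difficulties extending Theorem~\ref{thm:main} beyond convex domains}

The formula in Theorem~\ref{thm:main} fails without convexity. For small $\epsilon$, consider the union of $P(10,\epsilon)$ and $P(\epsilon,10)$. Here $\min\{a/2,b/2,c/3\}>3$. However, this domain lies in a concave toric domain whose Lagrangian capacity is less than $2\epsilon$ \cite[Corollary 12]{FL}, so it contains no Hamiltonian image of $L(2\epsilon,2\epsilon)$.

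Theorem~\ref{thm:factor} and Proposition~\ref{prop:corner} make no reference to $\Omega$, so they remain available for other toric domains. Convexity was used to embed $E(2,3)$ in Proposition~\ref{prop:exist}, and in the plane geometry of the last two subsections. We do not know what should replace $\rho$ for a general concave toric domain.

\end{document}
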